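\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{resumeFR}{R\'esum\'e}
\newtheorem*{abstractEN}{Abstract}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
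\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\setcounter{tocdepth}{2}
\title[The Kottwitz conjecture from the congruence relation]
{A unitary case of the Kottwitz conjecture, from the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F70, 11F80, 11S37}
\maketitle

\begin{resumeFR}
On donne une d\'emonstration courte du th\'eor\`eme de Nguyen sur la cohomologie
supercuspidale des espaces de Rapoport--Zink unitaires de signature $(1,n-1)$, $n$ impair.
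Le calcul de la cohomologie endoscopique des vari\'et\'es de Shimura par la formule des traces
y est remplac\'e par la relation de congruence et un lemme sur les groupes alg\'ebriques.
L'argument vaut sur toute extension non ramifi\'ee de $\Q_p$.
\end{resumeFR}

\begin{abstractEN}
We give a short proof of Nguyen's theorem on the supercuspidal cohomology of unitary
Rapoport--Zink spaces of signature $(1,n-1)$, $n$ odd. The trace formula computation of the
endoscopic cohomology of Shimura varieties is replaced by the congruence relation and a lemma
on algebraic groups. The argument works over every unramified extension of $\Q_p$.
\end{abstractEN}

\tableofcontents

\section*{Introduction}

The Kottwitz conjecture \cite{Rap95} predicts that the cohomology of a basic Rapoport--Zink
space \cite{RZ96} realizes the local Langlands correspondence, much as the cohomology of a
Shimura variety realizes the global one. It was first proved for spaces of EL type
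\cite{HT01,Far04,Shi12b}, where $L$-packets have one element. Nguyen \cite{Ngu19} then settled
a unitary case, where one must also decide how the Galois representation is shared among the
members of a packet. This article gives a simpler proof of Nguyen's theorem.

Let $F/\Q_p$ be unramified of degree $2d$, and let $F_0$ be its subfield of degree $d$. Let
$n=2m+1$, and let $V$, $V'$ be the two $F/F_0$-hermitian spaces of dimension $n$, with $V$
containing a self-dual lattice. Write $G$ and $J$ for their groups of similitudes with factor in
$\Q_p^\times$. The basic Rapoport--Zink tower $(\cM_K)_{K\subset G}$ of signature
\[
\mu=(1,n-1),(0,n),\dots,(0,n)
\]
has dimension $n-1$, and $G\times J\times W_F$ acts on its $\ell$-adic cohomology
($\ell\ne p$). For irreducible supercuspidal representations $\pi$ of $J$ and $\pi'$ of $G$,
put
\[
\cH^i(\pi)=\Big(\varinjlim_K\Hom_J\big(H^i_c(\cM_K,\Ql(n-1)),\pi\big)\Big)_{\cusp},
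\qquad \sigma^i_{\pi,\pi'}=\Hom_G(\pi',\cH^i(\pi)).
\]
The subscript denotes the $G$-supercuspidal summand in the Bernstein decomposition. We shall see
that $\cH^i(\pi)=\bigoplus_{\pi'}\pi'\boxtimes\sigma^i_{\pi,\pi'}$.

A discrete parameter $\varphi$ of $G$ gives an $n$-dimensional representation
$\phi=\phi_1\oplus\dots\oplus\phi_r$ of $W_F\times \mathrm{SL}_2(\CC)$, with the $\phi_k$
irreducible and distinct. It is called \emph{cuspidal} if $\mathrm{SL}_2(\CC)$ acts trivially.
The members $\pi$ of the packets $\Pi_\varphi(G)$ and $\Pi_\varphi(J)$ are labelled by
characters $\tau_\pi$ of $S_\phi=\{\pm1\}^r$. Let $\tau_1,\dots,\tau_r$ be the coordinate
characters of $S_\phi$, and let $r_\mu$ be the representation of the $L$-group attached to
$\mu$ (see \ref{ss:notation}).

\begin{conjecture}[Kottwitz]
If $\varphi$ is cuspidal and $\pi\in\Pi_\varphi(J)$, then
\[
\sum_i(-1)^i\,\cH^i(\pi)=\sum_{\pi'\in\Pi_\varphi(G)}
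\pi'\boxtimes\Hom_{S_\phi}(\tau_\pi\tau_{\pi'},\,r_\mu\circ\varphi|_{W_F})
\otimes|\cdot|^{-\frac{n-1}{2}}.
\]
\end{conjecture}

Only $\tau_1,\dots,\tau_r$ occur in $r_\mu\circ\varphi|_{W_F}$. We set
\[
R_k=\Hom_{S_\phi}(\tau_k,\,r_\mu\circ\varphi|_{W_F})\otimes|\cdot|^{-\frac{n-1}{2}}.
\]
This is the representation written $(r_{\mu_k}\circ\varphi_k^{n_k})\otimes|\cdot|^{-(n-1)/2}$
in \cite{Ngu19}.

\begin{thmA}
Let $\varphi$ be cuspidal, let $\pi'\in\Pi_\varphi(G)$, and let $\pi$ be any irreducible
supercuspidal representation of $J$. Then $\sigma^i_{\pi,\pi'}=0$ unless the following three
conditions hold:
\begin{enumerate}
\item[i)] $i=n-1$;
\item[ii)] $\pi\in\Pi_\varphi(J)$;
\item[iii)] $\tau_\pi\tau_{\pi'}=\tau_k$ for some $k$.
\end{enumerate}
When they hold, $\sigma^{n-1}_{\pi,\pi'}\simeq R_k$.
\end{thmA}

\begin{remark}
For $d=1$ this is \cite[Th\'eor\`eme A]{Ngu19}. For odd $d>1$, the appendix of that paper gives
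the dimensions of the $\sigma^i_{\pi,\pi'}$ and their sum over $\pi$, but not the individual
representations. Here $d$ is arbitrary.
\end{remark}

The proof uses one compact Shimura variety $\Sh$, with constant coefficients, and one
globalization. We make $\pi$ the component at a place $v$ of an automorphic representation $\Pi$
of a definite group, whose parameter $\Psi_1\boxplus\dots\boxplus\Psi_r$ has one constituent for
each $\phi_k$. The multiplicity formula gives
\[
\Hom(\Pi^v,H^{n-1}(\Sh))=\bigoplus_{k=1}^r\pi'_k\boxtimes W_k,
\qquad \tau_{\pi'_k}=\tau_\pi\tau_k,
\]
and uniformization identifies the supercuspidal part of this space with $\cH^{n-1}(\pi)$.

It remains to show that $W_k$ is the Galois representation $\rho_k$ attached to $\Psi_k$. We do
so without computing a trace of Frobenius on $\Sh$. By the congruence relation, every
eigenvalue of a Galois element on $W_k$ is an eigenvalue on $\rho_1\oplus\dots\oplus\rho_r$.
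The Hodge numbers of $W_k$ determine which eigenvalues occur, on the identity component of the
monodromy group. To reach the other components we use a regular unipotent element. It is supplied
by the auxiliary place that the globalization needs in any case to correct signs.

\begin{remark}[Earlier proofs]
The earlier determinations of the Weil group action that we know all use the stabilized count of
points on a Shimura variety.
\begin{itemize}
\item Nguyen's proof rests on Morel's computation of the intersection cohomology of non-compact
Shimura varieties \cite{Mor10}, on Zucker's conjecture, on Mantovan's formula in the non-compact
case, and on four different globalizations.
\item Bertoloni Meli and Nguyen \cite{BMN21} treat all signatures for $d=1$, in the
Grothendieck group, by comparing the stable trace formulas of Shimura and Igusa varieties. The
statement in each degree is deduced from this in \cite{BMHN22}, with the Fargues--Scholze spectral
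action.
\item The local argument of \cite{HKW22} disregards the Weil group. Peng \cite{Pen25} combines it
with the spectral action and the Langlands--Kottwitz method. For unitary groups over unramified
fields and $p>2$, this gives the conjecture up to a relabelling of the packet, which is trivial
under a hypothesis on the cohomology of Shimura varieties. The related papers
\cite{DHKZ26,ShW26} also use the Langlands--Kottwitz method.
\end{itemize}
None of these results is used below, and neither Igusa varieties nor compactifications appear. We
keep three inputs of Nguyen's proof: uniformization, the endoscopic classification, and the
Galois representations $\rho_k$, through which one passes from the good primes to $p$. The last is
needed only in the case of \cite{HT01,TY07}, where the points counted lie on Shimura varieties
without endoscopy. As in the papers above, the classification \cite{Mok15,KMSW14} is taken as
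known; it is already needed to state Theorem~A.
\end{remark}

\begin{remark}[Sources of the ideas]
The local-global method is that of Harris and Fargues \cite{Far04}. Isolating $\pi$ by a global
parameter with the same centralizer, and comparing two multiplicity formulas, are taken from
\cite{Ngu19}, which builds on \cite[\S4.4]{KMSW14}. Proposition~\ref{prop:boyer} is Boyer's trick
\cite{Boy99,Man08,She14}; we prove it directly with the Hodge--Tate period map, in the spirit of
\cite{CFS21,Pen25}. Congruence relations have been used to constrain Galois representations in
\cite{BLR91,Tay93,Nek18,FN19,Lee22}, often together with Hodge--Tate weights. What we add is
Lemma~\ref{lem:rigid}, in the form stated there, and its use to separate the endoscopic
constituents.
\end{remark}

We fix an isomorphism $\CC\simeq\Ql$. As in \cite{HT01}, uniformizers correspond to geometric
Frobenius elements, and level structures are isomorphisms from the hermitian space to the Tate
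module. All \'etale cohomology is geometric.

\section{Geometric data}

\subsection{Rapoport--Zink spaces, after \texorpdfstring{\cite{RZ96}}{[RZ96]}}

Let $\Phi$ be a set of representatives for $\Hom(F,\overline{\Q}_p)$ modulo conjugation over
$F_0$. We regard $F$ as a subfield of $\overline{\Q}_p$ through a fixed $\beta_0\in\Phi$. The
space $\cM_K$ classifies principally polarized $p$-divisible groups with an $\cO_F$-action, a
level $K$ structure, and a quasi-isogeny modulo $p$ to a fixed isoclinic one. The Lie algebra
has ranks $(1,n-1)$ at $(\beta_0,\bar\beta_0)$, and $(0,n)$ at $(\beta,\bar\beta)$ for the other
$\beta\in\Phi$. Let $c$ denote the similitude factor, on $G$ or $J$, and let $\nu=v_p\circ c$.

\begin{lemma}\label{lem:height}
Let $\pi$ be an irreducible supercuspidal representation of $J$.
\begin{enumerate}
\item $\Ext^a_J(H^i_c(\cM_K,\Ql),\pi)=0$ for $a>0$.
\item There is a continuous homomorphism $\delta:G\times W_F\to\Z$ such that
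$\cH^i(\pi\otimes t^\nu)\simeq\cH^i(\pi)\otimes t^\delta$ for all $t\in\Ql^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation of the similitude factor of the quasi-isogeny is a locally constant function on
$\cM_K$, so it grades the cohomology by $\Z$. Each element of $J\times G\times W_F$ shifts this
function by a constant \cite[3.52]{RZ96}, \cite[2.6.11]{Far04}. With a suitable sign for the
grading, the shift has the form $\nu(j)-\delta(g,w)$.

Thus $H^i_c(\cM_K,\Ql)$ is a direct sum of representations compactly induced from
$J^0=\ker\nu$. The restriction of $\pi$ to $J^0$ has compactly supported coefficients, so it is
injective. This gives (1). Multiplication by $t^e$ in degree $e$ identifies the cohomology with
its twist by $t^{\nu-\delta}$. This gives (2); compare \cite[Lemma 4.9]{Shi12b}.
\end{proof}

\subsection{A compact Shimura variety of unitary PEL type}\label{ss:Sh}

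By weak approximation and Krasner's lemma, there is a totally real field $L_0$ with
$L_0\otimes\Q_p=F_0\times\Q_p$. Call the two places $v$ and $v'$. Choose a CM extension $L/L_0$
with $L_v=F$, split at $v'$. Fix an embedding into $\overline{\Q}_p$ of the field
$\overline{\Q}\subset\CC$. Adding to $\Phi$ one of the two embeddings above $v'$ makes it a CM
type of $L$. Let $E\subset\CC$ be the Galois closure of $L$, and embed $L$ in $E$ by $\beta_0$.
The completion of $E$ at its chosen place $\mathfrak p$ above $p$ is $F$.

Choose a hermitian space $\bV$ over $L$ with $\bV_v=V$, of signature $(1,n-1)$ at $\beta_0$ and
$(0,n)$ at the other real places. Let $\bG/\Q$ be its group of similitudes with rational factor,
and $\bZ$ the centre of $\bG$. Then
\[
\bG(\A_f)=G\times\bG^v,\qquad \bG^v=\GL_n(\Q_p)\times\bG(\A_f^p).
\]
These data define a PEL datum unramified at $p$. Its localization at $p$ is the product of our
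local datum with the datum of an \'etale $p$-divisible group of height $n$.

Let $X=(X_K)_K$ be the corresponding tower of moduli spaces over $E$. It is a disjoint union of
$h=|\ker^1(\Q,\bG)|$ copies of the Shimura variety $\Sh$, and it has a smooth model at
$\mathfrak p$ in hyperspecial level \cite[\S\S5, 8]{Kot92}. This model is proper, because the
signature $(0,n)$ at some place rules out a toric part in a degeneration. We write $H^i(X)$ and
$H^i(\Sh)$ for cohomology with coefficients in $\Ql$, in the limit over all levels.

For the rest of this section we view $X_K$ as a Berkovich space over $\CC_p$. It is the union of
the tubes over the Newton strata, and these tubes are stable under the Hecke action. The basic tube
$X^b_K$ is open.

Let $y$ be a point of $X$ of infinite level at $v$, with values in a complete algebraically closed
field $C$. Let $H/\cO_C$ be the $v$-part of the $p$-divisible group of its abelian variety, so
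that $V_pH=V$. For an $F$-subspace $Q\subset V$, write $Q_\beta=Q\otimes_{F,\beta}C$. The
Hodge--Tate filtration $\operatorname{Lie}H\otimes C(1)\subset V\otimes_{\Q_p}C$ is Lagrangian.
Hence its $\beta_0$-component is a line $\Lambda_y\subset V_{\beta_0}$, and its
$\bar\beta_0$-component is $\Lambda_y^\perp$. Let $Q_y$ be the smallest $F$-subspace of $V$ with
$\Lambda_y\subset(Q_y)_{\beta_0}$.

\begin{lemma}\label{lem:isotropic}
If $y$ is not basic, then $Q_y$ is totally isotropic, and its dimension depends only on the
Newton stratum of $y$.
\end{lemma}

\begin{proof}
We work on the Fargues--Fontaine curve of $C^\flat$ with coefficient field $F$ \cite{FF18}. It
has a point $x_\beta$ of degree one for each $\beta:F\to C$. Put $\cV=V\otimes_F\cO$, and let
$\cE$ be the bundle attached to the isocrystal of $H$. By \cite[Prop.~5.1.6]{SW13}, $\cE$ is
obtained from $\cV$ by allowing simple poles at the $x_\beta$ in the directions of the Hodge--Tate
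filtration. Therefore
\[
\cE'=\cE\big(-\textstyle\sum_{\beta\in\Phi}x_{\bar\beta}\big),
\]
where $\Phi$ is the local type, differs from $\cV$ at two points only. At $x_{\beta_0}$ its
sections may have a simple pole along $\Lambda_y$, and at $x_{\bar\beta_0}$ their values must lie
in $\Lambda_y^\perp$. In particular $\deg\cE'=0$.

Let $\cN\subset\cE'$ be the part of positive slopes in the Harder--Narasimhan filtration. Its
rank depends only on the Newton polygon, and it is nonzero because $H$ is not isoclinic. The
subsheaf $\cN\cap\cV$ has colength at most one in $\cN$, so its degree is $\ge0$. As a subsheaf
of the trivial bundle it is then semistable of slope $0$, hence equal to $Q\otimes_F\cO$ for a
subspace $Q\subset V$ of dimension $\operatorname{rk}\cN$. Since $\deg\cN>0$, some local section of
$\cN$ has a pole, and so $\Lambda_y\subset Q_{\beta_0}$. Thus $Q_y\subset Q$.

Conversely, the projection $\cV\to(V/Q_y)\otimes\cO$ extends to $\cV+\cE'$. It kills $\cN$, whose
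slopes are positive. Hence $Q=Q_y$. Finally, $Q\otimes\cO\subset\cE'$ gives
$Q_{\bar\beta_0}\subset\Lambda_y^\perp$, that is, $\Lambda_y\subset(Q^\perp)_{\beta_0}$. By
minimality, $Q\subset Q^\perp$.
\end{proof}

\begin{proposition}\label{prop:boyer}
Restriction induces an isomorphism $H^i(X)_{\cusp}\simeq H^i(X^b)_{\cusp}$.
\end{proposition}

\begin{proof}
Fix a small level in $\bG^v$ and let $K\subset G$ vary. Order the Newton strata so that every
initial union is open, with the basic stratum last. The tubes over these unions are compact
analytic domains, with finite cohomology modulo each power of $\ell$ \cite[\S5]{Ber94}. So if $Y$
is the tube over one stratum, the representation
\[
M=\varinjlim_K\Big(\varprojlim_a H^i_c(Y_K,\Z/\ell^a)\Big)\otimes\Ql
\]
of $G$ is admissible. It suffices to show that $M_{\cusp}=0$ when $Y$ is not basic. Indeed,
excision then gives $H^i_c(X^b)_{\cusp}\simeq H^i(X)_{\cusp}$ for all $i$, and the proposition is
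the Poincar\'e dual of this.

By Lemma~\ref{lem:isotropic}, $y\mapsto Q_y$ is an equivariant map from $\varprojlim_K|Y_K|$ to
the space of isotropic subspaces of a fixed nonzero dimension. This space is $P\backslash G$ for a
proper parabolic subgroup $P$. The Hodge--Tate period map $y\mapsto\Lambda_y$ is continuous
\cite[Thm.~2.1.3]{CS17}. So the graph of $y\mapsto Q_y$, which is given by the incidence condition
$\Lambda_y\subset Q_{\beta_0}$, is closed. As $P\backslash G$ is compact, $y\mapsto Q_y$ is
continuous.

Locally constant functions on $P\backslash G$ therefore act on $M$ by multiplication, compatibly
with $G$. Hence $M=\Ind_P^GM_0$ for a smooth representation $M_0$ of $P$
\cite[1.14, 2.23]{BZ76}. It is admissible, because $M_0^{K\cap P}$ embeds in $M^K$.

Take an arbitrarily small compact open subgroup $K_P\subset P$ compatible with a Levi
decomposition. Choose $z$ in the centre of the Levi factor so that the groups $z^aK_Pz^{-a}$
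increase with $a$ and their union contains the unipotent radical. Their spaces of invariants in
$M_0$ decrease and have the same finite dimension, so they are equal. Thus the unipotent radical
acts trivially on $M_0$. So $M$ is parabolically induced, and $M_{\cusp}=0$.
\end{proof}

\subsection{Rigid uniformization}

Let $\bV'$ be the hermitian space obtained from $\bV$ by changing the signature at $\beta_0$ to
$(0,n)$ and changing $V$ to $V'$ at $v$. It exists because the discriminant changes at exactly two
places. Its similitude group $\bI$ is the inner form of $\bG$ that is compact modulo centre at
infinity and has $\bI(\A_f)=J\times\bG^v$. This form is unique by the Hasse principle for adjoint
groups. Let $\cA=C^\infty(\bI(\Q)\backslash\bI(\A_f))$. It is the direct sum of the automorphic
representations of $\bI$ that are trivial at infinity.

\begin{theorem}[{\cite[Thm.~6.30]{RZ96}, \cite[Thm.~4.5.12]{Far04}}]\label{thm:unif}
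Write $\cA=\bigoplus\Pi_v\boxtimes\Pi^v$ as a sum of irreducible representations of
$J\times\bG^v$. There is a $G\times\bG^v\times W_F$-equivariant spectral sequence
\[
E_2^{a,i}=\Big(\bigoplus_\Pi\varinjlim_K
\Ext^a_J\big(H_c^{2n-2-i}(\cM_K,\Ql(n-1)),\Pi_v\big)\boxtimes\Pi^v\Big)^{\oplus h}
\Longrightarrow H^{a+i}(X^b).
\]
\end{theorem}

The references use the Rapoport--Zink space of the whole group $\bG_{\Q_p}$. That space is
$\cM_K\times\GL_n(\Q_p)/K'$, with trivial descent datum on the second factor. By Frobenius
reciprocity this factor contributes the $K'$-invariants of $\Pi_{v'}$, which we have included
in $\Pi^v$.

\begin{corollary}\label{cor:locglob}
Let $\Pi^v$ be an irreducible representation of $\bG^v$ such that $\pi=\Hom_{\bG^v}(\Pi^v,\cA)$ is
irreducible and supercuspidal. Then, as representations of $G\times W_F$,
\[
\cH^{2n-2-i}(\pi)\simeq\Hom_{\bG^v}(\Pi^v,H^i(\Sh))_{\cusp}.
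\]
\end{corollary}

\begin{proof}
Take supercuspidal parts in Theorem~\ref{thm:unif}. By Proposition~\ref{prop:boyer} the abutment
becomes $H^{a+i}(\Sh)_{\cusp}^{\oplus h}$, which is semisimple and admissible under $\bG(\A_f)$
by Matsushima's formula. The $E_2$-terms are also semisimple under $\bG^v$, so we may pass to
$\Pi^v$-isotypic parts. By Lemma~\ref{lem:height}(1), only the column $a=0$ remains. This gives
$h$ copies of the required isomorphism. We cancel $h$ by applying the Krull--Schmidt theorem to the
finite-dimensional multiplicity space of each representation of $G$.
\end{proof}

\section{Automorphic representations of unitary groups}

\subsection{Unitary groups and similitude groups}\label{ss:sim}

If $g$ is a similitude in dimension $n=2m+1$, the scalar $z=\det(g)c(g)^{-m}$ satisfies
$z\bar z=c(g)$, so $z^{-1}g$ is unitary. Thus each of our similitude groups is the product of its
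centre and its unitary group, on rational, local and adelic points alike.

Locally, an irreducible representation of a similitude group is therefore the same as an
irreducible representation of the unitary group together with an extension of its central
character. Globally, let $\bom$ be a character of $\bZ(\Q)\backslash\bZ(\A)$. Restriction
identifies the automorphic forms on $\bG$ or $\bI$ with central character $\bom$ with those on the
unitary group with the restricted central character. Its inverse sends $f$ to the function
$zu\mapsto\bom(z)f(u)$.

\subsection{Parameters and the multiplicity formula}\label{ss:param}

We recall what we need from \cite{Mok15} and \cite[Thms.~1.6.1, 1.7.1]{KMSW14}. Packets are
labelled relative to a quasi-split hermitian space $\bV^*$ of dimension $n$ over $L$. By scaling
we may take $\bV^*_v$ to be either $V$ or $V'$, and the proof applies to both choices.

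Let $u$ be a place of $L_0$ and $N$ a hermitian space of dimension $n$ over $L_u$. Put
$\varepsilon(N)=1$ if $\det N/\det\bV^*_u$ is a norm, and $\varepsilon(N)=-1$ otherwise. We view
parameters of $U(N)$ as conjugate-orthogonal parameters of $\GL_n(L_u)$. The tempered
representations of $U(N)$ are partitioned into packets $\Pi_\phi(N)$, and their central character
depends only on $\phi$. Each member $\pi$ has a label $\tau_\pi$. This is a quadratic character of
the component group $S_\phi$ of the centralizer of $\phi$, with $\tau_\pi(-1)=\varepsilon(N)$. For
finite $u$, every such character is the label of exactly one member. Since $n$ is odd, these
packets are nonempty for finite $u$.

By \ref{ss:sim}, a parameter $\varphi$ of $G$ or $J$ is a pair $(\phi,\omega)$, where $\omega$ is
the central character. Its packets are those of $\phi$, extended by $\omega$, with the same labels.
If $\varphi$ is cuspidal, all members of its packets are supercuspidal \cite[8.4.4]{Moe07}.

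At a real place we identify $L_u$ with $\CC$ through $\Phi$. We need only the parameter
\[
\phi_\infty=\bigoplus_{a\in I}(z/\bar z)^a,\qquad I=\{-m,\dots,m\},\qquad
S_{\phi_\infty}=\{\pm1\}^I .
\]
Its packet on $U(0,n)$ is the trivial representation $\mathbf 1$. Its packet on $U(1,n-1)$
consists of the discrete series $D_a$, $a\in I$, where $a$ is the $U(1)$-entry of the
Harish-Chandra parameter. In any signature, the label of a member records which entries of its
Harish-Chandra parameter belong to the positive part of the hermitian space, relative to the
generic member (Shelstad; see \cite[Thm.~1.1]{MR19}). Hence
\begin{equation}\label{eq:real}
\tau_{D_a}\tau_{\mathbf 1}\ \text{ is the $a$-th coordinate character of }\{\pm1\}^I .
\end{equation}
By \cite[II.5]{BW00}, the $(\mathfrak g,K)$-cohomology of $D_a$ is a line in degree $n-1$. Its
Hodge type is
\begin{equation}\label{eq:hodge}
(m+\epsilon a,\ m-\epsilon a),
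\end{equation}
for a sign $\epsilon$ that is independent of $a$. We shall not need the value of $\epsilon$.

\begin{theorem}[{\cite[Thm.~1.7.1]{KMSW14}}]\label{thm:mult}
Let $\Psi=\Psi_1\boxplus\dots\boxplus\Psi_r$, where the $\Psi_k$ are distinct, everywhere
tempered, conjugate-orthogonal cuspidal representations of $\GL_{n_k}(\A_L)$, and $\sum n_k=n$.
Let $S_\Psi=\{\pm1\}^r$, with its natural maps to the groups $S_{\Psi_u}$. For $\mathbf N=\bV$ or
$\bV'$, consider the automorphic representations of $U(\mathbf N)$ that have the Satake parameters
of $\Psi$ almost everywhere. They are the restricted products $\bigotimes_u\Pi_u$ with
\[
\Pi_u\in\Pi_{\Psi_u}(\mathbf N_u),\qquad \prod_u\tau_{\Pi_u}|_{S_\Psi}=1,
\]
and each has multiplicity one.
\end{theorem}

\subsection{Globalization of a local representation}\label{ss:glob}

Let $\pi$ be an irreducible supercuspidal representation of $J$ whose central character has finite
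order. Its parameter $\varphi=(\phi,\omega)$ is discrete; we do not assume that it is cuspidal.
Write $\phi=\bigoplus_{k=1}^r\phi_k$ and $n_k=\dim\phi_k$. Since $\tau_k(-1)=-1$, there is a
unique $\pi'_k\in\Pi_\varphi(G)$ with $\tau_{\pi'_k}=\tau_\pi\tau_k$.

Fix a partition $I=I_1\sqcup\dots\sqcup I_r$ with $|I_k|=n_k$, and a finite place $w\nmid p\ell$
of $L_0$ that is inert in $L$.

\begin{lemma}\label{lem:Psi}
There is a parameter $\Psi$ as in Theorem~\ref{thm:mult} such that each $\Psi_k$ has parameter
$\phi_k$ at $v$ and $\bigoplus_{a\in I_k}(z/\bar z)^a$ at every infinite place, and such that the
$\Psi_{k,w}$ are distinct twists of Steinberg representations. In particular
$S_\Psi=S_\phi=S_{\Psi_w}$.
\end{lemma}

\begin{proof}
Choose distinct conjugate-orthogonal twists of Steinberg representations at $w$, and a Hecke
character $\eta$ of $L$ extending the quadratic character of $L/L_0$. After twisting by
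$\eta^{n_k-1}$, the conditions on $\Psi_k$ become discrete parameters of the quasi-split unitary
group in $n_k$ variables. Choose members of their packets at $v$ and $w$. The parameters at
infinity determine an algebraic representation $\xi$.

By \cite{Clo86}, or \cite[Thm.~5.7]{Shi12a}, this group has a $\xi$-cohomological cuspidal
representation that has the chosen discrete series at $v$ and $w$ and is supercuspidal at an
auxiliary split place. The last condition forces its global parameter \cite{Mok15} to be a single
cuspidal representation of $\GL_{n_k}(\A_L)$. A generic parameter whose packet contains a discrete
series is the parameter of that discrete series, so the components at $v$ and $w$ are the chosen
ones. The components at infinity are tempered \cite[Lemme 4.9]{Clo90}, hence determined by $\xi$.
The other components are tempered by \cite[Cor.~VII.1.11]{HT01}. Twisting back gives $\Psi_k$.
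\end{proof}

\begin{proposition}\label{prop:glob}
There is an automorphic representation $\Pi=\mathbf 1\otimes\pi\otimes\Pi^v$ of $\bI$, with
parameter $\Psi$ and central character $\bom$ of finite order, such that:
\begin{enumerate}
\item $\Hom_{\bG^v}(\Pi^v,\cA)=\pi$;
\item the cohomological automorphic representations of $\bG$ (for constant coefficients) with
component $\Pi^v$ are the $D_a\otimes\pi'_k\otimes\Pi^v$ with $1\le k\le r$ and $a\in I_k$, and
each has multiplicity one.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\ne w$, choose $\Pi_u\in\Pi_{\Psi_u}(\bV'_u)$, unramified almost everywhere and equal to the
restriction of $\pi$ at $v$. The product of their labels is a character of $S_\Psi=S_{\Psi_w}$.
By the product formula its value at $-1$ is $\varepsilon(\bV'_w)$, so it is the label of some
$\Pi_w\in\Pi_{\Psi_w}(\bV'_w)$. By Theorem~\ref{thm:mult}, $\bigotimes_u\Pi_u$ is automorphic.

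Its central character is trivial at infinity, so it is a character of a closed subgroup of the
profinite group $\bZ(\Q)\backslash\bZ(\A_f)$. Extend it to the whole group. By \ref{ss:sim} we
obtain a constituent of $\cA$. Its $J$-component differs from $\pi$ by a twist $\lambda\circ c$,
where $\lambda$ is a character of $\Q_p^\times$ of finite order. By the Grunwald--Wang theorem,
$\lambda$ is the component at $p$ of a Hecke character of $\Q$ of finite order. Twisting by this
character gives $\Pi$. The component at infinity stays trivial because $c>0$ on $\bI(\R)$.

Now let $\Pi'$ be an automorphic representation of $\bI$ or $\bG$ with component $\Pi^v$, on
which $\bZ(\R)$ acts trivially. The torus $\bZ$ splits over $E$, where $p$ is unramified, so
$\bZ(\Q)$ is dense in $\bZ(\Q_p)$ \cite[Cor.~3.5]{San81}. Hence $\Pi'$ has central character
$\bom$. By \ref{ss:sim}, the possible $\Pi'$ are then listed by Theorem~\ref{thm:mult}, each with
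multiplicity one. Divide the sign condition for $\Pi'$ by the one for $\Pi$. For $\bI$ it becomes
$\tau_{\Pi'_v}=\tau_\pi$, which proves (1). For $\bG$ we have $\Pi'_\infty=D_a$ for some $a$, and
it becomes
\[
\tau_{\Pi'_v}\,\tau_\pi=(\tau_{D_a}\tau_{\mathbf 1})|_{S_\Psi}.
\]
By \eqref{eq:real}, the right side is $\tau_k$ when $a\in I_k$. This proves (2).
\end{proof}

\section{The Kottwitz conjecture in signature \texorpdfstring{$(1,n-1)$}{(1,n-1)}}

\subsection{Notation}\label{ss:notation}

Write $\mu=\mu_Z\mu_U$. The central cocharacter $\mu_Z(t)$ acts by $1$ on $V_\beta$ and by $t$ on
$V_{\bar\beta}$, for $\beta\in\Phi$. The cocharacter $\mu_U(t)$ of the unitary group is
$\diag(t,1,\dots,1)$ on $V_{\beta_0}$ and trivial on the other $V_\beta$, $\beta\in\Phi$. As in
\cite[\S3.1]{Ngu19}, $r_\mu$ is the representation of extreme weight $-\mu$. So for
$\varphi=(\phi,\omega)$ cuspidal,
\begin{equation}\label{eq:R}
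r_\mu\circ\varphi|_{W_F}=\phi^\vee\otimes\chi_\omega,\qquad
R_k=\phi_k^\vee\otimes\chi_\omega\otimes|\cdot|^{-m},\qquad
\chi_\omega(x)=\omega\big(N_{F/\Q_p}\mu_Z(x)\big)^{-1}.
\end{equation}
For $d=1$ the last formula reads $\chi_\omega(x)=\omega(\bar x)^{-1}$.

The same decomposition of $\mu$ holds for $\bG$ over $E$. Let $\Pi$ be as in
Proposition~\ref{prop:glob}. Then $\chi(x)=\bom(N_{E/\Q}\mu_Z(x))^{-1}$ is a Hecke character of
$E$ of finite order, which we view as a character of
$\Gamma_E=\operatorname{Gal}(\overline{\Q}/E)$. Its component at $\mathfrak p$ is $\chi_\omega$,
because $\mu_Z$ projects trivially to the factor $\GL_n$ of $\bG_{\Q_p}$.

Hodge--Tate weights always refer to the embedding $E\subset\CC\simeq\Ql$, and the cyclotomic
character has weight $-1$.

\subsection{The congruence relation, after \texorpdfstring{\cite{Wed00}}{[Wed00]}}

Up to a twist, each $\Psi_k$ is regular algebraic and conjugate self-dual, and it is
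square-integrable at $w$. So the following theorem applies to it.

\begin{theorem}[{\cite[Thm.~VII.1.9]{HT01}, \cite{TY07}}]\label{thm:HT}
There is a continuous $\ell$-adic representation of $\operatorname{Gal}(\overline{\Q}/L)$ whose
Frobenius-semisimplified Weil--Deligne representation at every finite place $u\nmid\ell$ is the
parameter of $\Psi_{k,u}^\vee\otimes|\det|^{-m}$. It is Hodge--Tate above $\ell$, with weights
$m+\epsilon' I_k$ for a sign $\epsilon'$ that is independent of $k$.
\end{theorem}

Let $\rho_k$ be the restriction of this representation to $\Gamma_E$, twisted by $\chi$, and let
$\rho=\bigoplus_k\rho_k$. If $\varphi$ is cuspidal, then $\rho_k|_{W_F}$ is the irreducible
representation $R_k$.

\begin{theorem}[\cite{Wed00}]\label{thm:Wed}
Let $\Pi'_f$ be an irreducible representation of $\bG(\A_f)$. The following holds for almost all
primes $q$ that split completely in $E$, so that $\bG_{\Q_q}$ is split. The representation
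$\Hom_{\bG(\A_f)}(\Pi'_f,H^i(\Sh))$ is unramified at each place $\mathfrak q$ above $q$, and the
geometric Frobenius at $\mathfrak q$ is annihilated on it by the Hecke polynomial
$\det(T-q^{m}\,r_\mu(s_q))$. Here $s_q$ is the Satake parameter of $\Pi'_q$, and $\mu$ is viewed
as a cocharacter of $\bG_{\Q_q}$ through $\mathfrak q$.
\end{theorem}

Put $W_k=\Hom_{\bG(\A_f)}(\pi'_k\boxtimes\Pi^v,H^{n-1}(\Sh))$. For
$\Pi'_f=\pi'_k\boxtimes\Pi^v$, the decomposition $\mu=\mu_Z\mu_U$ shows, as in \eqref{eq:R}, that
the Hecke polynomial is the characteristic polynomial of $\rho(\mathrm{Frob}_{\mathfrak q})$.
Since $E/\Q$ is Galois, the places $\mathfrak q$ in Theorem~\ref{thm:Wed} have density one. By
Chebotarev's theorem,
\begin{equation}\label{eq:CH}
\text{the characteristic polynomial of $\rho(g)$ annihilates $g$ on $W_k$, for all
$g\in\Gamma_E$.}
\end{equation}

\subsection{Determination of \texorpdfstring{$W_k$}{Wk}}

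\begin{lemma}\label{lem:rigid}
Let $\rho=\rho_1\oplus\dots\oplus\rho_r$ and $W$ be continuous finite-dimensional
$\Ql$-representations of $\Gamma_E$, Hodge--Tate above $\ell$. Fix $k$, and assume:
\begin{enumerate}
\item[(a)] for all $g\in\Gamma_E$, the characteristic polynomial of $\rho(g)$ annihilates $g$ on
$W$;
\item[(b)] the Hodge--Tate weights of $\rho$ are distinct, and those of $W$, with multiplicity,
are those of $\rho_k$;
\item[(c)] some $\gamma\in\Gamma_E$ acts on every $\rho_j$ as a unipotent element with a single
Jordan block.
\end{enumerate}
Then $W$ and $\rho_k$ have the same trace.
\end{lemma}

\begin{proof}
Let $\mathsf H$ be the Zariski closure of the image of $\Gamma_E$ in $\GL(\rho\oplus W)$.
Condition (a) is Zariski closed, so it holds on $\mathsf H$. By (a) and (c), $\gamma$ is unipotent
in $\mathsf H$, so it lies in a Borel subgroup $\mathsf B$ of $\mathsf H^\circ$. Let
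$\mathsf T\subset\mathsf B$ be a maximal torus, and let $\mathsf D$ be the normalizer in
$\mathsf H$ of the pair $(\mathsf B,\mathsf T)$. Every semisimple element of $\mathsf H$
normalizes some such pair \cite[Thm.~7.5]{Ste68}, and so is conjugate to an element of
$\mathsf D$. By the Jordan decomposition, it suffices to prove that
$W|_{\mathsf D}\simeq\rho_k|_{\mathsf D}$.

We begin with $\mathsf T$. The Hodge--Tate grading is compatible with tensor operations, so it
defines a conjugacy class of cocharacters of $\mathsf H$. Choose a representative with values in
$\mathsf T$. By (b), the weights $\lambda_1,\dots,\lambda_n$ of $\mathsf T$ on $\rho$ are
distinct on this cocharacter. By (a) and the irreducibility of the variety $\mathsf T$, every
weight of $\mathsf T$ on $W$ is one of the $\lambda_a$. By (b) again, the weights on $W$ are
exactly those on $\rho_k$, each with multiplicity one.

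By the Lie--Kolchin theorem, $\mathsf B$ fixes a complete flag in each $\rho_j$. This flag is
unique, because $\gamma$ fixes only one. Hence $\mathsf D$ fixes it too. Since $\mathsf D$ also
permutes the weight lines of $\rho_j$, it fixes each of them. So the $\lambda_a$ extend to
characters of $\mathsf D$, with $\rho|_{\mathsf D}=\bigoplus_a\lambda_a$.

In particular $\mathsf D$ fixes each weight $\lambda_a|_{\mathsf T}$, so it preserves the weight
lines of $W$. Let $\lambda'_a$ be the character by which it acts on the line of weight
$\lambda_a|_{\mathsf T}$ in $W$. For $g\in\mathsf D$, condition (a) applied to $gt$ gives
\[
\prod_{b=1}^n\big(\lambda'_a(g)\lambda_a(t)-\lambda_b(g)\lambda_b(t)\big)=0
\qquad\text{for all }t\in\mathsf T.
\]
One factor vanishes identically on $\mathsf T$. As the weights are distinct, it is the factor
$b=a$. Thus $\lambda'_a(g)=\lambda_a(g)$.
\end{proof}

\begin{corollary}\label{cor:W}
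If $\varphi$ is cuspidal and $I_k=-I_k$, then $W_k|_{W_F}\simeq R_k$.
\end{corollary}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:rigid}. Condition (a) is \eqref{eq:CH}.

By Matsushima's formula, Proposition~\ref{prop:glob}(2) and \eqref{eq:hodge}, the representation
$\pi'_k\boxtimes\Pi^v$ occurs in $H^{n-1-j}(\Sh_\CC,\Omega^j)$ once if $j\in m+\epsilon I_k$, and
not at all otherwise. The Hodge--Tate decomposition of a smooth proper variety \cite{Fal88} is
functorial, hence Hecke-equivariant. So $W_k$ is Hodge--Tate with weights $m+\epsilon I_k$. By
Theorem~\ref{thm:HT}, $\rho$ has weights $0,\dots,n-1$ and $\rho_k$ has weights
$m+\epsilon' I_k$. Since $I_k=-I_k$, the signs do not matter and (b) holds.

Each $\Psi_{j,w}$ is a twisted Steinberg representation. By Theorem~\ref{thm:HT}, an open subgroup
of an inertia group above $w$ therefore acts on each $\rho_j$ by
$\gamma\mapsto\exp(t_\ell(\gamma)N_j)$, where $t_\ell$ is the tame character and $N_j$ is
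nilpotent with a single Jordan block. This gives (c).

So $W_k|_{W_F}$ has the same trace as $\rho_k|_{W_F}=R_k$. As $R_k$ is irreducible, the two
representations are isomorphic.
\end{proof}

\subsection{Proof of the main theorem}

Let $\pi$ be any irreducible supercuspidal representation of $J$, and let $\varphi$ now denote its
own parameter. Define $\pi'_k\in\Pi_\varphi(G)$ by $\tau_{\pi'_k}=\tau_\pi\tau_k$, as before. We
prove:
\begin{enumerate}
\item[(A1)] $\cH^i(\pi)=0$ for $i\ne n-1$, and as a representation of $G$, $\cH^{n-1}(\pi)$ is a
direct sum of members of $\Pi_\varphi(G)$;
\item[(A2)] if $\varphi$ is cuspidal, then
$\cH^{n-1}(\pi)\simeq\bigoplus_{k=1}^r\pi'_k\boxtimes R_k$.
\end{enumerate}
Since packets are disjoint, (A1) shows that conditions i) and ii) of Theorem~A are necessary for
$\sigma^i_{\pi,\pi'}\ne0$. The rest of the theorem is (A2). In the first two steps we assume that
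the central character of $\pi$ has finite order.

\medskip\noindent\textbf{Step 1: the degree and the packet.}
Choose any partition of $I$ as in \ref{ss:glob}, and take $\Pi$ from
Proposition~\ref{prop:glob}. By part (2) of that proposition and Matsushima's formula,
$\Hom_{\bG^v}(\Pi^v,H^i(\Sh))$ is zero for $i\ne n-1$, and is $\bigoplus_k\pi'_k\boxtimes W_k$ for
$i=n-1$. By part (1), Corollary~\ref{cor:locglob} applies. It gives $\cH^i(\pi)=0$ for
$i\ne n-1$, and
\begin{equation}\label{eq:main}
\cH^{n-1}(\pi)\simeq\bigoplus_{k\,:\ \pi'_k\text{ supercuspidal}}\pi'_k\boxtimes W_k|_{W_F}.
\end{equation}
This proves (A1).

\medskip\noindent\textbf{Step 2: the action of the Weil group.}
Suppose that $\varphi$ is cuspidal, so that every $\pi'_k$ is supercuspidal. Fix $k$. The set
$I=\{-m,\dots,m\}$ has symmetric subsets of every size up to $n$, so we may carry out Step~1 with
$I_k=-I_k$. Then \eqref{eq:main} and Corollary~\ref{cor:W} give
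$\sigma^{n-1}_{\pi,\pi'_k}\simeq R_k$. The left side does not depend on the partition, and $k$ was
arbitrary. This proves (A2).

\medskip\noindent\textbf{Step 3: unramified twists.}
The centre of $J$ is the product of $p^{\Z}$ and a compact group. So every irreducible
supercuspidal representation of $J$ has the form $\pi\otimes t^\nu$, where $t\in\Ql^\times$ and
the central character of $\pi$ has finite order. Replacing $\pi$ by $\pi\otimes t^\nu$ twists
$\Pi_\varphi(G)$ by $t^\nu$ and preserves the labels. By \eqref{eq:R}, it twists every $R_k$ by
$t^{\delta'}$, for a homomorphism $\delta':W_F\to\Z$ independent of $t$. By
Lemma~\ref{lem:height}(2), it twists $\cH^i(\pi)$ by $t^\delta$.

We know (A1) and (A2) for $\pi\otimes t^\nu$ whenever $t$ is a root of unity. If
$\cH^{n-1}(\pi)=0$, then $\varphi$ is not cuspidal and there is nothing more to prove. Otherwise,
comparing central characters in (A1) for all roots of unity $t$ gives $\delta=\nu$ on the centre
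of $G$. Both homomorphisms vanish on $U(V)$, which is generated by compact subgroups, so
$\delta|_G=\nu$. If $\varphi$ is cuspidal, comparing determinants of the multiplicity spaces in
(A2) gives $\delta|_{W_F}=\delta'$ in the same way. Hence (A1) and (A2) for $\pi$ imply (A1) and
(A2) for every $\pi\otimes t^\nu$. This completes the proof of Theorem~A. \qed

\begin{thebibliography}{KMSW14}

\bibitem[Ber94]{Ber94} V. Berkovich, Vanishing cycles for formal schemes,
\emph{Invent. Math.} 115 (1994).

\bibitem[BLR91]{BLR91} N. Boston, H. Lenstra, K. Ribet, Quotients of group rings arising from
two-dimensional representations, \emph{C. R. Acad. Sci. Paris} 312 (1991).

\bibitem[BMHN22]{BMHN22} A. Bertoloni Meli, L. Hamann, K. H. Nguyen, Compatibility of the
Fargues--Scholze correspondence for unitary groups, arXiv:2207.13193.

\bibitem[BMN21]{BMN21} A. Bertoloni Meli, K. H. Nguyen, The Kottwitz conjecture for unitary
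PEL-type Rapoport--Zink spaces, arXiv:2104.05912.

\bibitem[Boy99]{Boy99} P. Boyer, Mauvaise r\'eduction des vari\'et\'es de Drinfeld et
correspondance de Langlands locale, \emph{Invent. Math.} 138 (1999).

\bibitem[BW00]{BW00} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and
representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BZ76]{BZ76} I. Bernstein, A. Zelevinsky, Representations of the group $GL(n,F)$ where
$F$ is a non-archimedean local field, \emph{Russian Math. Surveys} 31 (1976).

\bibitem[CFS21]{CFS21} M. Chen, L. Fargues, X. Shen, On the structure of some $p$-adic period
domains, \emph{Camb. J. Math.} 9 (2021).

\bibitem[Clo86]{Clo86} L. Clozel, On limit multiplicities of discrete series representations in
spaces of automorphic forms, \emph{Invent. Math.} 83 (1986).

\bibitem[Clo90]{Clo90} L. Clozel, Motifs et formes automorphes, in \emph{Automorphic forms,
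Shimura varieties, and $L$-functions I}, Academic Press, 1990.

\bibitem[CS17]{CS17} A. Caraiani, P. Scholze, On the generic part of the cohomology of compact
unitary Shimura varieties, \emph{Ann. of Math.} 186 (2017).

\bibitem[DHKZ26]{DHKZ26} P. Daniels, P. van Hoften, D. Kim, M. Zhang, Igusa stacks and the
cohomology of Shimura varieties II, arXiv:2603.24921.

\bibitem[Fal88]{Fal88} G. Faltings, $p$-adic Hodge theory, \emph{J. Amer. Math. Soc.} 1 (1988).

\bibitem[Far04]{Far04} L. Fargues, Cohomologie des espaces de modules de groupes $p$-divisibles
et correspondances de Langlands locales, \emph{Ast\'erisque} 291 (2004).

\bibitem[FF18]{FF18} L. Fargues, J.-M. Fontaine, Courbes et fibr\'es vectoriels en th\'eorie de
Hodge $p$-adique, \emph{Ast\'erisque} 406 (2018).

\bibitem[FN19]{FN19} K. Fayad, J. Nekov\'a\v{r}, Semisimplicity of certain Galois representations
occurring in \'etale cohomology of unitary Shimura varieties, \emph{Amer. J. Math.} 141 (2019).

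\bibitem[HKW22]{HKW22} D. Hansen, T. Kaletha, J. Weinstein, On the Kottwitz conjecture for local
shtuka spaces, \emph{Forum Math. Pi} 10 (2022).

\bibitem[HT01]{HT01} M. Harris, R. Taylor, \emph{The geometry and cohomology of some simple
Shimura varieties}, Ann. of Math. Studies 151, 2001.

\bibitem[KMSW14]{KMSW14} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, Endoscopic
classification of representations: inner forms of unitary groups, arXiv:1409.3731.

\bibitem[Kot92]{Kot92} R. Kottwitz, Points on some Shimura varieties over finite fields,
\emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem[Lee22]{Lee22} S. Y. Lee, Semisimplicity of \'etale cohomology of certain Shimura
varieties, arXiv:2206.07283.

\bibitem[Man08]{Man08} E. Mantovan, On non-basic Rapoport--Zink spaces,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008).

\bibitem[M\oe07]{Moe07} C. M\oe glin, Classification et changement de base pour les s\'eries
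discr\`etes des groupes unitaires $p$-adiques, \emph{Pacific J. Math.} 233 (2007).

\bibitem[Mok15]{Mok15} C. P. Mok, Endoscopic classification of representations of quasi-split
unitary groups, \emph{Mem. Amer. Math. Soc.} 235 (2015).

\bibitem[Mor10]{Mor10} S. Morel, \emph{On the cohomology of certain noncompact Shimura
varieties}, Ann. of Math. Studies 173, 2010.

\bibitem[MR19]{MR19} C. M\oe glin, D. Renard, Sur les paquets d'Arthur des groupes unitaires et
quelques cons\'equences pour les groupes classiques, \emph{Pacific J. Math.} 299 (2019).

\bibitem[Nek18]{Nek18} J. Nekov\'a\v{r}, Eichler--Shimura relations and semisimplicity of \'etale
cohomology of quaternionic Shimura varieties, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018).

\bibitem[Ngu19]{Ngu19} K. H. Nguyen, Un cas PEL de la conjecture de Kottwitz, arXiv:1903.11505.

\bibitem[Pen25]{Pen25} H. Peng, Fargues--Scholze correspondence and endoscopic classification for
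special orthogonal and unitary groups, arXiv:2503.04623.

\bibitem[Rap95]{Rap95} M. Rapoport, Non-Archimedean period domains, \emph{Proc. ICM Z\"urich
1994}, Birkh\"auser, 1995.

\bibitem[RZ96]{RZ96} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups},
Ann. of Math. Studies 141, 1996.

\bibitem[San81]{San81} J.-J. Sansuc, Groupe de Brauer et arithm\'etique des groupes
alg\'ebriques lin\'eaires sur un corps de nombres, \emph{J. reine angew. Math.} 327 (1981).

\bibitem[She14]{She14} X. Shen, On the Hodge--Newton filtration for $p$-divisible groups with
additional structures, \emph{Int. Math. Res. Not.} (2014).

\bibitem[Shi12a]{Shi12a} S. W. Shin, Automorphic Plancherel density theorem,
\emph{Israel J. Math.} 192 (2012).

\bibitem[Shi12b]{Shi12b} S. W. Shin, On the cohomology of Rapoport--Zink spaces of EL-type,
\emph{Amer. J. Math.} 134 (2012).

\bibitem[ShW26]{ShW26} X. Shen, P. Wu, On $p$-adic uniformization of Shimura varieties,
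arXiv:2611.40550.

\bibitem[Ste68]{Ste68} R. Steinberg, Endomorphisms of linear algebraic groups,
\emph{Mem. Amer. Math. Soc.} 80 (1968).

\bibitem[SW13]{SW13} P. Scholze, J. Weinstein, Moduli of $p$-divisible groups,
\emph{Camb. J. Math.} 1 (2013).

\bibitem[Tay93]{Tay93} R. Taylor, On the $l$-adic cohomology of Siegel threefolds,
\emph{Invent. Math.} 114 (1993).

\bibitem[TY07]{TY07} R. Taylor, T. Yoshida, Compatibility of local and global Langlands
correspondences, \emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem[Wed00]{Wed00} T. Wedhorn, Congruence relations on some Shimura varieties,
\emph{J. reine angew. Math.} 524 (2000).

\end{thebibliography}
\end{document}
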